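# The birth of the k-core

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the scaling limit of the $k$-core of a random graph or hypergraph process at the moment it appears. The size of the first core fluctuates on the scale $n^{2/3}$ and has Chernoff's distribution. This answers, in the negative, a question of Janson and Luczak. During the next $n^{1/3}$ steps the core grows by a pure jump process, which we identify. Deleting the last edge of the first core starts a collapse lasting order $n^{1/3}$ rounds, and we find the limit law of its duration. We also determine the distribution of the birth time up to an error $n^{-1/2}\log^C n$, which solves an open problem of Dembo and Montanari. The same expansion holds for maxima of density-dependent Markov chains, including the maximum number of runs in a randomly evolving sequence.

## 1. Introduction

Janson [J1] proved that the maximum number of runs in a randomly evolving 0–1 sequence is asymptotically normal, with a correction of order $n^{1/3}$ given by the maximum of Brownian motion minus a parabola. Following Barbour [B] and Daniels and Skyrme [DS], he explained why this pattern should hold for many evolving structures. We find the next term of the pattern, and we show that the entire birth of the $k$-core is described by one such maximization problem.

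Fix $r,k\ge2$ with $(r,k)\ne(2,2)$. We consider two processes $(G_m)$ of $r$-uniform hypergraphs on $[n]$.

- In the *simple model*, each step adds a uniformly random new $r$-set. For $r=2$ this is the Erdős–Rényi process.
- In the *independent model*, the edges $e_1,e_2,\dots$ are independent and uniform in $[n]^r$, and degrees count multiplicities.

The $k$-core is the largest subhypergraph with minimum degree at least $k$. Let $v(m)$ be its number of vertices in $G_m$, and let $M=\min\{m:v(m)>0\}$.

### Previous results

The threshold $M\sim c_*n$ is due to Pittel, Spencer and Wormald [PSW] for graphs and to Molloy [Mo] for hypergraphs.

For graphs, Janson and Luczak [JL] proved that $M$ is asymptotically normal. They showed that at a *fixed* time in the critical window a nonempty core has fluctuations of order $n^{3/4}$, while those of $v(M)$ are $o_p(n^{3/4})$. They asked whether the fluctuations of $v(M)$ are of order $n^{1/2}$, and how the core grows just after its birth [JL, Remark 1.6].

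For $k=2$ in the independent model, Dembo and Montanari [DM] found the $n^{-1/6}$ correction to the normal law of $M$, with error $n^{-5/26+o(1)}$. This established the threshold shift conjectured for low-density parity-check codes in [AMRU], though not the conjectured error $O(n^{-1/3})$. They posed the determination of the $n^{-1/3}$ term as an open problem [DM, Remark 2.4]. Szczegot [Sz] extended their result to density-dependent chains and irregular hypergraphs, with error $n^{-1/4+o(1)}$.

Collapse times of order $n^{1/3}$ have been observed in simulations; see [Ga].

### Notation

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. We write $X=\tilde O(Y)$ if, for some constant $C$, w.o.p. $|X|\le Y\log^Cn$, simultaneously for all indices in the stated range. The positive constants $\kappa$ and $C$ may change from line to line.

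Let $B$ be a two-sided Brownian motion. Put
$$V=\max_y\,(B(y)-y^2/2),\qquad \Gamma(y)=V-B(y)+y^2/2,\qquad \tau(u)=\max\{y:\Gamma(y)\le u\}.$$
Then $\tau:=\tau(0)$ is the a.s. unique maximizer, and $2^{-2/3}\tau$ has Chernoff's distribution [G]. The range of $\tau(\cdot)$ is Lebesgue null, so this process increases only by jumps. Define
$$\omega_1=\mathbb EV\approx0.9962,\qquad \omega_2=\mathbb EV^2-\mathbb E|\tau|.$$
Section 7 shows that $\omega_2=\frac{15}{28}\mathbb E\tau^4\approx0.6706$.

Put $\rho=(r-1)(k-1)-1$ and
$$P(x)=\Pr(\mathrm{Po}(x)\ge k-1),\qquad a(x)=\Pr(\mathrm{Po}(x)\ge k),\qquad c(x)=\frac{x}{rP(x)^{r-1}}.$$
The function $c$ has a unique minimizer $x_*>0$. A star denotes evaluation at $x_*$. Define
$$\sigma^2=(r-1)^2c_*^2\,\frac{1-P_*}{P_*}-c_*,\qquad \alpha=\frac{P_*}r\Big(1-\frac{\rho}{(r-1)x_*}\Big),$$
$$\ell=\Big(\frac{\rho P_*}{r^2\alpha^2}\Big)^{1/3},\qquad \beta=\frac{\alpha\ell^2}{P_*^r},\qquad \gamma=\frac{\ell P_*}{\rho+1}.$$

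### Results

Delete the edge $e_M$ from the first core. Then, in each round, delete simultaneously all vertices of degree less than $k$, together with their edges. Let $D_n$ be the number of rounds until nothing remains.

**Theorem 1.** In both models, jointly in distribution,
$$\frac{M-c_*n}{\sigma\sqrt n}\to Z,\qquad \left(\frac{v(M+\lfloor\beta n^{1/3}u\rfloor)-a_*n}{\gamma n^{2/3}}\right)_{u\ge0}\to(\tau(u))_{u\ge0},$$
$$\frac{D_n}{n^{1/3}}\to\frac{P_*}{r\alpha\ell}\int_{-\infty}^{\tau}\frac{dy}{\Gamma(y)}.$$
Here $Z$ is standard normal and independent of $B$, and the process converges in the Skorokhod $J_1$ topology. In particular, $(v(M)-a_*n)/(\gamma n^{2/3})\to\tau$.

Let $\Phi$ and $\phi$ be the standard normal distribution function and density.

**Theorem 2.** Put $z=(m-c_*n)/(\sigma\sqrt n)$ and $\varepsilon=\beta n^{-1/6}/\sigma$. In both models, uniformly in $m$,
$$\Pr(G_m\text{ has a nonempty }k\text{-core})=\Phi(z)+\omega_1\varepsilon\,\phi(z)-\tfrac12\omega_2\varepsilon^2z\,\phi(z)+\tilde O(n^{-1/2}).$$
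In the simple model, moreover,
$$\mathbb EM=c_*n-\omega_1\beta n^{1/3}+\tilde O(1),\qquad \operatorname{Var}M=\sigma^2n-(\omega_1^2-\omega_2)\beta^2n^{2/3}+\tilde O(n^{1/2}).$$

For $k=2$ this solves the problem in [DM]. It also proves the error $O(n^{-1/3})$ conjectured in [AMRU] for left-regular Poisson ensembles, and shows that this order is sharp. We do not treat irregular ensembles.

For the 3-core of a graph, $c_*\approx1.675$, $a_*\approx0.268$, $\beta\approx1.860$ and $\gamma\approx0.568$. Our closed formula gives $\sigma^2\approx0.763$ for $k=3$ and $\sigma^2\approx0.885$ for $k=4$, matching the values computed numerically in [JL].

The expansion is universal. Say that $Y_n$ satisfies $\mathrm E(\mu,\sigma,\beta)$ if, with $\varepsilon=\beta n^{-1/6}/\sigma$ and uniformly in $z$,
$$\Pr(Y_n\le\mu n+z\sigma\sqrt n)=\Phi(z)-\phi(z)\big(\omega_1\varepsilon+\tfrac12\omega_2\varepsilon^2z\big)+\tilde O(n^{-1/2}).$$
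The first part of Theorem 2 says that $-M$ satisfies $\mathrm E(-c_*,\sigma,\beta)$.

**Theorem 3.** Let $Y=Y^{(n)}$ be a continuous-time Markov chain in $\mathbb Z^d$ with finitely many fixed jump vectors $z_j$, rates $O(n)$, and deterministic initial state $n\bar y(0)+O(1)$. Let $\bar y'=\sum_jz_jF_j(\bar y)$ on a fixed interval $[0,T]$. Assume:

1. The $F_j$ are smooth near the path $\bar y$, and the rates are $nF_j(Y/n)+O(1)$ when $Y/n$ is near this path.
2. For $0<t\le T$, we have $F_j(\bar y(t))>0$ and $t|\nabla F_j(\bar y(t))|^2\le CF_j(\bar y(t))$.
3. The coordinate $\bar y_1$ has a unique maximum, at $t_*\in(0,T)$, and $\bar y_1''(t_*)<0$.

Then $\max_{t\le T}Y_1(t)$ satisfies $\mathrm E(\bar y_1(t_*),\sigma_1,\beta_1)$. Here $\sigma_1^2>0$ is the asymptotic variance of $Y_1(t_*)/\sqrt n$, and
$$\beta_1=\Big(\sum_jz_{j1}^2F_j(\bar y(t_*))\Big)^{2/3}|\bar y_1''(t_*)|^{-1/3}.$$
In particular, the maximum number of runs $R_n^*$ studied in [J1] satisfies $\mathrm E(\frac14,\frac14,\frac12)$, and
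$$\mathbb ER_n^*=\tfrac n4+\tfrac12\omega_1n^{1/3}+\tilde O(1),\qquad \operatorname{Var}R_n^*=\tfrac n{16}-\tfrac14(\omega_1^2-\omega_2)n^{2/3}+\tilde O(n^{1/2}).$$

### Method

The proofs in [JL] and [DM] peel one hypergraph with a fixed number of edges. We run the whole process backwards from a high density, deleting a random core edge whenever peeling stops. We implement this with a version of Kim's cut-off line [Ki], which is closely related to the death process of [JL]. The successive cores turn out to be the successive record minima of one explicit process, up to polylogarithmic errors. The first core corresponds to its minimum near $x_*$.

## 2. Two Gaussian tools

The first tool is a variant of Kurtz's strong approximation [Ku] that allows rates to vanish.

**Lemma 4.** Let $Y$ be a Markov jump process on $[0,T]$, where $T\le\log^2n$, with finitely many fixed jumps $z_j$ and rates $\lambda_j(Y)=O(n)$. Let $\bar\lambda_j(t)\ge0$ and $g_j(t)\in\mathbb R^d$ be bounded continuous functions independent of $n$. Suppose that $\bar y'=\sum z_j\bar\lambda_j$ and that $Y(0)=n\bar y(0)+O(1)$ is deterministic. Define the Gaussian process
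$$d\mathbf G=\mathsf A\mathbf G\,dt+\Sigma\,dW,\quad \mathbf G(0)=0,\qquad \mathsf A=\sum z_jg_j^{\mathsf T},\quad \Sigma\,dW=\sum z_j\bar\lambda_j^{1/2}dW_j.\tag{1}$$
Assume:

- (a) $\lambda_j(Y(t))=n\bar\lambda_j+g_j\cdot(Y-n\bar y)+\tilde O(1)$;
- (b) the forward propagator $\Psi(t,u)$ of $\mathsf A$ is bounded;
- (c) $\operatorname{Var}(g_j\cdot\mathbf G(t))\le C\bar\lambda_j(t)$.

Then there is a coupling with $Y=n\bar y+\sqrt n\,\mathbf G+\tilde O(1)$ on $[0,T]$.

*Proof.* Put $p=(n\bar\lambda_j)^{1/2}$. By (c), $n\bar\lambda_j+\sqrt n\,g_j\cdot\mathbf G=p^2+p\xi$, where $\xi(t)$ is centered normal with bounded variance. Minkowski's inequality for high moments gives $\int_0^T\xi^2=\tilde O(1)$. The adapted rate $\hat\lambda_j=\max(1,p^2+p\xi)$ satisfies
$$|\hat\lambda_j-p^2-p\xi|\le1+\xi^2,\qquad |\hat\lambda_j^{1/2}-p|\le1+|\xi|.$$
Put $\hat Q_j(t)=\int_0^t\hat\lambda_j$. By Knight's theorem on orthogonal continuous martingales [RY, V.1.9], $\int_0^t\hat\lambda_j^{1/2}dW_j=B_j(\hat Q_j(t))$ for independent Brownian motions $B_j$. The two bounds above give
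$$n\bar y+\sqrt n\,\mathbf G=Y(0)+\sum z_j\big(\hat Q_j+B_j(\hat Q_j)\big)+\tilde O(1).$$

The Komlós–Major–Tusnády theorem [EK, §7.5] provides independent unit Poisson processes with $\Pi_j(u)=u+B_j(u)+\tilde O(1)$ for $u\le n^2$. Construct $Y=Y(0)+\sum z_j\Pi_j(Q_j)$, where $Q_j(t)=\int_0^t\lambda_j(Y)$.

Let $\Delta=Y-n\bar y-\sqrt n\,\mathbf G$ and $\Delta^*=\sup|\Delta|$. By (a), $Q_j-\hat Q_j=\int_0^t g_j\cdot\Delta+\tilde O(1)$. Hence
$$\Delta(t)=\int_0^t\mathsf A\Delta+\sum z_j\big(B_j(Q_j)-B_j(\hat Q_j)\big)+\tilde O(1).$$
We have $B_j(u)-B_j(u')=\tilde O(1+|u-u'|^{1/2})$ on $[0,n^2]$. Variation of constants and (b) now give $\Delta^*=\tilde O(1+\sqrt{\Delta^*})$. Thus $\Delta^*=\tilde O(1)$. ∎

For the second tool, let $\mathbf G$ satisfy (1) and (b), with coefficients smooth near $t_*>0$. Near $t_*$ define
$$G(t)=p(t)\cdot\mathbf G(t)+q(t)\int_t^\infty w(u)\cdot\mathbf G(u)\,du+Z_0.\tag{2}$$
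Here $p,q,w$ are smooth, $w(u)=O(u^{-2})$, and $Z_0$ is an independent centered normal variable, possibly zero. Suppose that $\sigma^2=\operatorname{Var}G(t_*)>0$ and $b=|\Sigma(t_*)^{\mathsf T}p(t_*)|>0$.

Let $f$ be smooth, with $f'(t_*)=0>f''(t_*)$. In this section only, put $\ell=(b/|f''(t_*)|)^{2/3}$ and $\beta=|f''(t_*)|\ell^2$. Fix $K\ge1$ and let $\delta=n^{-1/3}\log^Kn$.

**Proposition 5.** Suppose $Y_n=\max_{|t-t_*|\le\delta}\big(nf(t)+\sqrt n\,G(t)\big)+\tilde O(1)$.

(i) $Y_n$ satisfies $\mathrm E(f(t_*),\sigma,\beta)$.

(ii) For each $n$ there are a two-sided Brownian motion $B$ and a centered Gaussian pair $(\xi,\vartheta)$ independent of $B$, such that $\operatorname{Var}\xi\to\sigma^2$, $\vartheta=\tilde O(n^{-1/6})$, and
$$Y_n=nf(t_*)+\sqrt n\,\xi+\tilde O(n^{1/3}),\qquad Y_n-nf(t)-\sqrt n\,G(t)=\beta n^{1/3}\Gamma(y)+\tilde O(1).$$
The second formula holds for $t=t_*+\ell n^{-1/3}(y+\vartheta)$ with $|t-t_*|\le\delta$.

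*Proof.* Translate time so that $t_*=0$. Put $\nu=\ell n^{-1/3}$, so that $b\sqrt\nu=\beta n^{-1/6}$. Define
$$B_0(y)=(b\sqrt\nu)^{-1}p(0)^{\mathsf T}\Sigma(0)\big(W(\nu y)-W(0)\big),\qquad |y|\le\delta/\nu,$$
and extend $B_0$ independently to a two-sided Brownian motion.

We have $dG=p^{\mathsf T}\Sigma\,dW+\Theta\,dt$, where $\Theta$ is Gaussian and $\mathbb E|\Theta(t)-\Theta(0)|^2=O(|t|)$. Hence, for $|\nu y|\le\delta$,
$$G(\nu y)=G(0)+b\sqrt\nu B_0(y)+\nu y\,\Theta(0)+\tilde O(n^{-1/2}).$$
As a Wiener integral against $dW(u)$, the variable $G(0)-Z_0$ has kernel
$$\Sigma(u)^{\mathsf T}\Big(\mathbf 1_{u<0}\Psi(0,u)^{\mathsf T}p(0)+q(0)\int_{\max(u,0)}^\infty\Psi(t,u)^{\mathsf T}w(t)\,dt\Big).$$
Projecting onto $B_0$ therefore gives
$$G(0)=\xi+\Lambda,\qquad \Lambda=\sqrt\nu\int_{|y|\le\delta/\nu}\psi(\nu y)\,dB_0(y).$$
The function $\psi$ is Lipschitz on each side of $0$, and
$$\psi(0-)-\psi(0+)=b.\tag{3}$$
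Similarly, $\Theta(0)$ has a bounded kernel, so $\Theta(0)=\xi'+\tilde O(n^{-1/6})$. The Gaussian pair $(\xi,\xi')$ is independent of $B_0$. With $\vartheta=\ell n^{-1/6}\xi'/\beta$ we obtain
$$nf(\nu y)+\sqrt n\,G(\nu y)=nf(0)+\sqrt n(\xi+\Lambda)+\beta n^{1/3}\big(B_0(y)-\tfrac12y^2+\vartheta y\big)+\tilde O(1).\tag{4}$$
Set $B(y)=B_0(y+\vartheta)-B_0(\vartheta)$, a Brownian motion independent of $(\xi,\vartheta)$. Since $\Pr(|\tau|>y)\le Ce^{-\kappa y^3}$ [G], the maximum over all real $y$ is attained in the window w.o.p. Completing the square proves (ii).

For (i), let $V$ and $\tau$ refer to $B_0$. Write
$$\max_y\big(B_0(y)-\tfrac12y^2+uy\big)=V+u\tau+\mathcal R(u).$$
The function $\mathcal R$ is convex and nonnegative. Completing the square shows that $\mathbb E\mathcal R(u)=u^2/2$ for deterministic $u$. Put $u_0=n^{-1/6}\log n$. Then w.o.p. $\mathcal R(\vartheta)\le\bar{\mathcal R}:=\mathcal R(u_0)+\mathcal R(-u_0)$. The variable $\bar{\mathcal R}$ depends only on $B_0$ and has mean $\tilde O(n^{-1/3})$.

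With $\Delta=\Lambda+\beta n^{-1/6}V$, equation (4) gives
$$\frac{Y_n-nf(0)}{\sqrt n}=\xi+\nu\tau\xi'+\Delta+O(n^{-1/6}\bar{\mathcal R})+\tilde O(n^{-1/2}).$$
Given $B_0$, the variable $\xi+\nu\tau\xi'$ is centered normal with variance $\sigma^2+\Xi$, where
$$\Xi=-\mathbb E\Lambda^2+2\nu\tau\,\mathbb E(\xi\xi')+\nu^2\tau^2\,\mathbb E(\xi'^2)=\tilde O(n^{-1/3}).$$
Its conditional density is bounded w.o.p. The two error terms therefore change the distribution function by $\tilde O(n^{-1/2})$.

Let $F(x)=\Phi(x/\sigma)$. Taylor's formula and the heat equation give, uniformly in $x$,
$$\Pr\big(Y_n\le nf(0)+x\sqrt n\big)=F(x)-F'(x)\,\mathbb E\Delta+\tfrac12F''(x)\,\mathbb E(\Delta^2+\Xi)+\tilde O(n^{-1/2}).$$
Clearly $\mathbb E\Delta=\beta n^{-1/6}\omega_1$. Gaussian integration by parts, the symmetry of $\tau$, and (3) give
$$\mathbb E(\Lambda V)=\sqrt\nu\,\big(\psi(0+)-\psi(0-)\big)\tfrac12\mathbb E|\tau|+O(\nu^{3/2})=-\tfrac12\beta n^{-1/6}\mathbb E|\tau|+O(n^{-1/2}).$$
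Since $\mathbb E\tau=0$, it follows that $\mathbb E(\Delta^2+\Xi)=\beta^2n^{-1/3}\omega_2+O(n^{-2/3})$. ∎

The term $-\mathbb E|\tau|$ in $\omega_2$ comes from the correlation between the global fluctuation and the local maximum. Treating them as independent, which suffices at the order considered in [DM], would give the variance correction the wrong sign.

**Proof of Theorem 3.** The exponential martingale inequality and Gronwall's lemma give $Y-n\bar y=\tilde O(\sqrt n)$. So Lemma 4(a) holds with $\bar\lambda_j=F_j(\bar y)$ and $g_j=\nabla F_j(\bar y)$. Condition (b) holds because $T$ is fixed. Condition (c) follows from assumption 2 and $\mathbb E|\mathbf G(t)|^2=O(t)$.

We have $\mathbf G(t)-\mathbf G(t_*)=\tilde O(n^{-1/2}+|t-t_*|^{1/2})$. For large $K$, the maximum of $n\bar y_1+\sqrt n\,\mathbf G_1$ is therefore attained within $\delta$ of $t_*$ w.o.p. Here $b^2=\sum z_{j1}^2F_j(\bar y(t_*))>0$, and (3) forces $\sigma_1>0$. Apply Proposition 5.

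For runs, start with $n$ zeros on a cycle and flip each to one at rate 1. Using a cycle changes the maximum by at most 1. Let $Z$ be the number of zeros and $R$ the number of runs of ones. Of the $Z$ gaps between consecutive zeros, $R$ are nonempty. A flip merges two consecutive gaps into a nonempty one. By induction, given the history of $(Z,R)$, the pattern of gaps read from a random starting point is uniform. Hence $(Z,R)$ is Markov, and flips that change $R$ by $+1$, $0$, $-1$ have rates
$$\frac{(Z-R)(Z-R-1)}{Z-1},\qquad\frac{2R(Z-R)}{Z-1},\qquad\frac{R(R-1)}{Z-1}.$$
The limit path is $(e^{-t},\,e^{-t}-e^{-2t})$. The assumptions hold for the coordinate $R$ on $[0,2]$, and afterwards $R\le Z<n/5$ w.o.p. At $t_*=\log2$ the second derivative is $-\frac12$ and $b^2=\frac14$, so $\beta_1=\frac12$. Also $\sigma_1^2=\frac1{16}$ by [J1].

Finally, $R_n^*\le n$ and $R_n^*=n/4+\tilde O(\sqrt n)$. Integrating the expansion over $|z|\le\log^Cn$ gives the two moments. ∎

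## 3. The core process run backwards

Put $\theta=r/(r-1)$, $h(x)=xP(x)/r$ and $s=h-(k-1)a$. From $xP'=(k-1)a'$ and $P=a+a'$ we get
$$rs'=P-(r-1)xP'=a-\rho a',\qquad c=h/P^r,\qquad c'/c=s'/h.\tag{5}$$
The ratio $a/a'$ is a power series with positive coefficients and no constant term. So $s'$ has a unique positive zero $x_*$, and this zero is simple. Direct calculation gives
$$s''(x_*)=\alpha>0,\qquad a'(x_*)=\frac{P_*}{\rho+1},\qquad h'(x_*)=\frac{P_*}{r-1}.$$
Since $s'(x)\to1/r$ as $x\to\infty$,
$$s(x')-s(x)\ge\kappa(x'-x)\min(1,x'-x_*)\qquad(x_*\le x\le x').\tag{6}$$

In Sections 3–5 we use the independent model together with a fixed list $F$ of at most $\log^2n$ extra edges, present from time 0. The vertices of these edges are called *special*. All estimates are uniform in $F$. The extra edges are needed only to pass to the simple model.

Fix $\eta_0\in(0,a_*)$ and $\eta>0$ with $a(\eta)<\eta_0$. Call a core or a vertex set *giant* if it has at least $\eta_0n$ vertices. Let $M'$ be the number of random edges when the core first becomes giant.

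### The exploration

Let $T=\log^2n$ and $m_0=\lceil nT\rceil$. Take independent unit Poisson processes $N_v$, $v\in[n]$, and let $N=\sum N_v$. Let $x_0$ be the $(rm_0+1)$st point of $N$. Call the earlier points *balls*. Each ball has a vertex and a position. Given $x_0$, and listed in random order, the balls are independent and uniform in $[n]\times[0,x_0]$. A uniform partition of the balls into $r$-sets gives the $m_0$ random edges.

W.o.p., $T\le x_0\le2rT$ and $k\le N_v(T)\le N_v(2rT)\le CT$ for all $v$. We work on this event. Define
$$A(x)=\#\{v:N_v(x)\ge k\},\qquad J(x)=\sum_v(N_v(x)-k+1)_+,$$
$$H=\frac{J+(k-1)A}{r},\qquad S=H-(k-1)A.$$
The means of $A,H,S$ are $na,nh,ns$. A hat denotes subtraction of the mean. Bernstein's inequality on a grid of mesh $1/n$ gives
$$\hat Y(x)-\hat Y(x')=\tilde O\big(1+\sqrt{n|x-x'|}\big)\qquad(Y=N,A,H,S;\ \ 0\le x,x'\le2rT).\tag{7}$$

We remove the edges one at a time. The *heavy* set is the largest vertex set in which every vertex has at least $k$ incidences, counting its remaining balls and its incidences with edges of $F$ inside the set. Thus a nonspecial vertex is heavy exactly when it has at least $k$ remaining balls. Balls at vertices outside the heavy set are *light*. The *top* ball is the remaining ball with the largest position.

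One step is as follows.

1. If there is a light ball, remove the one that has been light longest, breaking ties without using positions. Otherwise remove the top ball and call the step *forced*.
2. Remove the top ball $r-1$ more times. The $r$ removed balls form an edge.

The *cut-off* is the position of the last ball removed as a top ball. Let $x_t$ be its value after $t$ steps. Given the past, the remaining positions are independent and uniform below the cut-off. So each top ball is uniform among the remaining balls, and the procedure generates a uniform partition.

The core is always contained in the heavy set. When there are no light balls, the heavy set therefore spans the current core, and the forced step deletes a uniformly chosen random edge of it. Let $K_0\supset K_1\supset\cdots$ be the cores met in this way, and let $X_i$ be the cut-off when $K_i$ is reached. When the hypergraph process is run backwards, its core changes exactly when its latest edge is deleted, and that edge is uniform among its random edges. Hence $(K_i)$ has the law of the sequence of distinct cores at times $m_0,m_0-1,\dots$.

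After $t$ steps, let $L_t$ be the number of light balls, $f_t$ the number of forced steps, and $\chi_t$ the number of top removals that took a light ball. A nonspecial vertex is heavy exactly when it has at least $k$ points below the cut-off, and then all these points remain. Special vertices carry $\tilde O(1)$ balls. Counting remaining balls, and then top removals, gives
$$m_0-t=H(x_t)+L_t/r+\tilde O(1),\tag{8}$$
$$(r-1)t+f_t=J(x_0)-J(x_t)+\chi_t+\tilde O(1).$$
Since $J=S+(r-1)H$, these combine to
$$L_t/\theta=S(x_t)-S(x_0)+f_t-\chi_t+\tilde O(1).\tag{9}$$
Also, $J$ has $\tilde O(1)$ jumps in $[x_{t+1},x_t]$. So $A$, $H$ and $S$ vary by $\tilde O(1)$ on this interval.

Let $\delta=n^{-1/3}\log^Kn$, and call $[x_*-\delta,x_*+\delta]$ the *window*.

**Lemma 6.** If $K$ is large enough, then w.o.p.:

- (a) $S(x)-S(x_*)\ge\kappa n\delta^2$ for $x_*+\delta/2\le x\le x_0$;
- (b) $L_t\ge\kappa n(x_*-x_t)^2$ whenever $\eta\le x_t\le x_*-\delta/2$.

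*Proof.* The logarithmic factors in this proof do not depend on $K$. Part (a) follows from (6) and (7).

For (b), let $u$ be the first step with $x_u<x_*$, and put $d=x_*-x_t$. By (7) and (8), $t-u=O(nd)$ and $m_0-t\ge\kappa n$. A top removal among $w$ balls lowers the logarithm of the cut-off by $E/w$, where the variables $E$ are independent standard exponentials. Each step has at least $r-1$ top removals. Bernstein's inequality, with a union bound over $u$ and $t$, gives
$$\log\frac{x_u}{x_t}\ge\frac1\theta\log\frac{m_0-u}{m_0-t}-\tilde O\big(\sqrt{d/n}\big).$$
We have $m_0-u\ge H(x_*)-\tilde O(1)$. Therefore (7) and (8) imply
$$\frac{L_t}r\ge H(x_*)\Big(\frac{x_t}{x_*}\Big)^\theta-H(x_t)-\tilde O(\sqrt{nd})=nx_t^\theta\Big(\frac{h(x_*)}{x_*^\theta}-\frac{h(x_t)}{x_t^\theta}\Big)-\tilde O(\sqrt{nd}).$$
The function $h(x)/x^\theta=r^{-1}(rc(x))^{-1/(r-1)}$ has a unique nondegenerate maximum at $x_*$. So the main term is at least $\kappa nd^2$, which dominates the error for large $K$. ∎

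Fix such a $K\ge1$. Put $g(x)=1+(|x-x_*|+n^{-1/3})^{-1}$. By (7) and a dyadic decomposition around $x_*$,
$$\int_0^{x_0}g\,dN=\tilde O(n).\tag{10}$$

The next lemma is the reason for running the process backwards: light balls are so rare that almost none is ever taken as a top ball.

**Lemma 7.** For $x_t\ge x_*-\delta$, we have $L_t=\tilde O(g(x_t))$ and $\chi_t=\tilde O(1)$.

*Proof.* For $x_*\le x\le x+d\le x_0$, (6) and (7) give
$$S(x)-S(x+d)\le\tilde O(1+\sqrt{nd})-\kappa nd\min(1,d+x-x_*)\le\tilde O(g(x)).$$
The oscillation of $S$ in the window is $\tilde O(n^{1/3})$, so the final bound extends to $x\ge x_*-\delta$.

Let $u\le t$ be the last time with $L_u=0$. Then $f_t-f_u\le1$ and $\chi_t\ge\chi_u$. By (9),
$$L_t/\theta\le S(x_t)-S(x_u)+\tilde O(1)\le\tilde O(g(x_t)).$$
Consequently each top removal in step $t+1$ takes a light ball with conditional probability $\tilde O(g(x_t)/n)$. The $x_t$ are distinct points of $N$, so by (10) these probabilities sum to $\tilde O(1)$. If $\Pi_t$ denotes their running sum, then $\exp(\chi_t-(e-1)\Pi_t)$ is a supermartingale. Hence $\chi_t=\tilde O(1)$. ∎

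### Cores as record minima

The core $K_i$ has $A(X_i)+\tilde O(1)$ vertices. Its number $q_i$ of random edges is $H(X_i)+\tilde O(1)$. By Lemma 6(b), the giant cores $K_0,\dots,K_I$ are exactly those with $X_i>x_*-\delta/2$.

For $x\in[x_*-\delta,x_0]$ put
$$Q(x)=S(x)-S(x_0)+\#\{1\le i\le I:X_i\ge x\}.$$
Apply (9) and Lemma 7 at the last $t$ with $x_t\ge x$. This gives $Q(x)=L_t/\theta+\tilde O(1)$. Hence $Q(X_i)=\tilde O(1)$ and $Q(x)\ge-\tilde O(1)$. Equivalently,
$$S(X_i)=S(x_0)-i+\tilde O(1),\qquad S(x)\ge S(X_i)-\tilde O(1)\quad(X_i\le x\le x_0),\tag{11}$$
$$S(X_I)=\min_{[x_*-\delta,\,x_0]}S+\tilde O(1).\tag{12}$$
By Lemma 6(a), $|X_I-x_*|\le\delta/2$.

If $X_i$ is the smallest of $X_0,\dots,X_I$ that is at least $x$, then $Q(x)=S(x)-S(X_i)+\tilde O(1)$. So the first display in the proof of Lemma 7 gives $Q(x)=\tilde O(g(x))$. For $p=1,2$, integration by parts and (10) then give $\int_{X_I}^{x_0}H^{-p}dQ=\tilde O(n^{-p})$. Therefore
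$$\sum_{i=1}^Iq_i^{-p}=\int_{X_I}^{x_0}\frac{dS}{H^p}+\tilde O(n^{-p}).\tag{13}$$
Replacing $H$ by its left limit in such integrals changes them only within the stated error.

## 4. The birth time

### Restoring the clock

Let $m_i$ be the time at which the last edge of $K_i$ arrives. Thus $M'=m_I$. Condition on the whole exploration, and assume the estimates of Section 3 hold for it.

Given $m_0,\dots,m_{i-1}$, the arrival times of the random edges of $K_i$ form a uniform $q_i$-subset of $[m_{i-1}-1]$. Indeed, the later part of the exploration depends only on the relative order of these edges. Consequently,
$$\mathbb E(m_i\mid m_{i-1})=\frac{q_i}{q_i+1}m_{i-1},\qquad \mathbb E\big(m_i(m_i+1)\mid m_{i-1}\big)=\frac{q_i}{q_i+2}m_{i-1}(m_{i-1}+1).\tag{14}$$
So the conditional mean $\mu$ and variance $\mathsf v$ of $M'$ satisfy
$$\mu=m_0\prod_{i=1}^I\frac{q_i}{q_i+1},\qquad \mathsf v=\mu^2\Big(\frac1{m_0}+\sum_{i=1}^Iq_i^{-2}\Big)-\mu+\tilde O(1).\tag{15}$$

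**Lemma 8.** There is a standard normal $Z'$, independent of the exploration, such that $M'=\mu+\sqrt{\mathsf v}\,Z'+\tilde O(1)$.

*Proof.* We use Sakhanenko's theorem [Sa]. If independent centered variables satisfy $\lambda\mathbb E|\zeta_j|^3e^{\lambda|\zeta_j|}\le\mathbb E\zeta_j^2$, their sum can be coupled to a centered normal variable $\mathcal Z$ of the same variance so that
$$\mathbb E\exp\Big(\kappa_0\lambda\Big|\sum\zeta_j-\mathcal Z\Big|\Big)\le1+\lambda\sqrt{\operatorname{Var}\mathcal Z}.$$
Here $\kappa_0>0$ is an absolute constant.

Order the random edges by independent uniform labels in $[0,1]$, and let $U_i$ be the largest label in $K_i$. Given the exploration, $U_j/U_{j-1}=e^{-E_j/q_j}$ with independent standard exponentials $E_j$. Given these as well, the $d_i=q_i-q_{i+1}-1$ edges removed in unforced steps between $K_i$ and $K_{i+1}$ have independent uniform labels in $[0,U_i]$. Hence
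$$M'=q_I+\sum_{i<I}\operatorname{Bin}(d_i,U_I/U_i),$$
with conditionally independent summands.

Put $p_i=\exp(-\sum_{j=i+1}^I1/q_j)$. Then
$$U_I/U_i=p_i\Big(1-\sum_{j=i+1}^I\frac{E_j-1}{q_j}\Big)+\tilde O(1/n).$$
Given the $E_j$, the mean of $M'$ is therefore
$$\mu_1-\sum_jw_j(E_j-1)+\tilde O(1),\qquad \mu_1=q_I+\sum_{i<I} d_ip_i,\qquad w_j=q_j^{-1}\sum_{i<j}d_ip_i=O(T).$$
Its variance is $\mathsf v_1+\tilde O(\sqrt n)$, where $\mathsf v_1=\sum d_ip_i(1-p_i)$.

We claim that $\mathsf v_1\ge\kappa n$. By (11), the cut-offs $X_{I-n}$ and $X_{I-2n}$ tend to distinct finite constants. For indices between $I-2n$ and $I-n$, the $p_i$ are thus bounded away from 0 and 1. The corresponding $d_i$ sum to $(k-1)\big(A(X_{I-2n})-A(X_{I-n})\big)+\tilde O(1)\ge\kappa n$. This proves the claim.

Apply Sakhanenko's theorem to the Bernoulli variables given the $E_j$, and also to $\sum w_j(E_j-1)$. We obtain
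$$M'=\mu_1+\Big(\mathsf v_1+\sum w_j^2\Big)^{1/2}Z'+\tilde O(1),$$
where $Z'$ is standard normal given the exploration. Since $0\le M'\le m_0$, the error is also $\tilde O(1)$ in conditional $L^2$. Comparing means and standard deviations finishes the proof. ∎

### The conditional mean is a minimum

Define
$$\mathcal M(x)=H(x)\exp\Big((k-1)\int_x^T\frac{dA}H\Big).$$
We have $dS=dH-(k-1)dA$, $H(x_0)=m_0+O(1)$, and $A=n$ beyond $T$. So (13) and (15) give $\mu=\mathcal M(X_I)+\tilde O(1)$.

We now linearize $\mathcal M$ in the window, using
$$\frac1H=\frac1{nh}-\frac{\hat H}{(nh)^2}+\tilde O(n^{-2}).$$
This produces the cross term $n^{-2}\int\hat H(u-)h^{-2}d\hat A$. In the forward filtration of the Poisson processes, $\hat A$ is a martingale with unit jumps and rate at most $n$, plus a drift with density $\tilde O(\sqrt n)$. By Freedman's inequality the cross term is $\tilde O(1/n)$.

By (5), $c(x)=h(x)\exp\big((k-1)\int_x^\infty a'/h\big)$. Hence
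$$\begin{aligned}\mathcal M(x)&=nc(x)+c(x)\Big[\frac{\hat H(x)}{h(x)}+(k-1)\int_x^T\Big(\frac{d\hat A}h-\frac{a'\hat H}{h^2}du\Big)\Big]+\tilde O(1)\\&=nc(x)+c(x)\Big[\frac{\hat S(x)}{h(x)}+(k-1)\int_x^T\frac{h'\hat A-a'\hat H}{h^2}du\Big]+\tilde O(1).\end{aligned}\tag{16}$$

In the window, $S$ oscillates by $\tilde O(n^{1/3})$ and $H$ increases by $\tilde O(n^{2/3})$. Integrating $dS/H$ by parts gives
$$\log\frac{\mathcal M(x)}{\mathcal M(x_*)}=\frac{S(x)-S(x_*)}{H(x_*)}+\tilde O(1/n).$$
Since $c_*/h(x_*)=P_*^{-r}$, it follows that
$$\mathcal M(x)-\mathcal M(x_*)=P_*^{-r}\big(S(x)-S(x_*)\big)+\tilde O(1).\tag{17}$$
Together with (12), this shows that
$$\mu=\min_{|x-x_*|\le\delta}\mathcal M(x)+\tilde O(1)=c_*n+\tilde O(\sqrt n).$$

For the conditional variance, (13) and (7) give
$$\frac1{m_0}+\sum q_i^{-2}=\frac1{H(X_I)}-(k-1)\int_{X_I}^T\frac{dA}{H^2}+\tilde O(n^{-2})=\frac1n\int_{X_I}^\infty\frac{s'}{h^2}+\tilde O(n^{-3/2}).$$
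As $s'(x_*)=0$, we may replace $X_I$ by $x_*$. Thus
$$\mathsf v=n\mathsf v_0+\tilde O(\sqrt n),\qquad \mathsf v_0=c_*^2\int_{x_*}^\infty\frac{s'}{h^2}-c_*.$$
Here $\mathsf v_0>0$, because $s'/h^2=c'/(ch)>c'/c^2$ on $(x_*,\infty)$.

### Gaussian approximation

Let $A_j(x)=\#\{v:N_v(x)\ge j\}$. The vector $(A_1,\dots,A_k,J)$ is Markov, with affine rates $A_{j-1}-A_j$ for $1\le j\le k$, and $A_k$. We check the conditions of Lemma 4.

Condition (a) is exact. The block of $\mathsf A$ for the $A_j$ is triangular with diagonal $-1$, and $J$ does not affect the rates, so (b) holds. Because the rates are affine, $\sqrt n\,\mathbf G$ has exactly the covariance of the chain. Each rate is a binomial variable, so (c) holds.

Let $G_A,G_H,G_S$ be the resulting Gaussian approximations to $\hat A/\sqrt n$, $\hat H/\sqrt n$ and $\hat S/\sqrt n$. Choose them conditionally independent of $Z'$ given the exploration. Define
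$$G(x)=c(x)\Big[\frac{G_S(x)}{h(x)}+(k-1)\int_x^\infty\frac{h'G_A-a'G_H}{h^2}du\Big]+\sqrt{\mathsf v_0}\,Z'.$$
The integrand decays exponentially in $L^2$, so the part beyond $T$ is negligible. Lemma 8 and (16) yield our main representation:
$$M'=\min_{|x-x_*|\le\delta}\big(nc(x)+\sqrt n\,G(x)\big)+\tilde O(1).\tag{18}$$

The process $G$ has the form (2). The process $S$ jumps by $-\rho/r$ at mean rate $na'$, and by $1/r$ at mean rate $na$. Hence
$$b^2=P_*^{-2r}\,\rho P_*/r^2,\qquad c''(x_*)=P_*^{-r}\alpha.$$
So Proposition 5, applied to $-c$ and $-G$, has the constants $\ell$ and $\beta$ of Section 1. It remains to identify the variance.

**Lemma 9.** $\operatorname{Var}G(x_*)=\sigma^2$. In particular, $\sigma^2\ge\mathsf v_0>0$.

*Proof.* For one vertex put
$$\mathbf 1_x=\mathbf 1\{N_1(x)\ge k\},\qquad Y(x)=\frac{N_1(x)\mathbf 1_x}{xP(x)},\qquad d\mathcal N=d(N_1-k+1)_+-PY\,dx.$$
By the first line of (16), $\operatorname{Var}G(x_*)=c_*^2\operatorname{Var}\zeta+\mathsf v_0$, where
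$$\zeta=Y(x_*)+(k-1)\int_{x_*}^\infty\frac{d\mathbf 1_x-Ya'\,dx}h.$$
The definitions give $(k-1)(d\mathbf 1_x-Ya'dx)=xP\,dY-d\mathcal N$. Since $Y(\infty)=1$,
$$\zeta=r-(r-1)Y(x_*)-r\int_{x_*}^\infty\frac{d\mathcal N}{xP}.$$

In reversed time each Poisson point disappears at rate $1/x$. Thus $\mathcal N$ has reversed martingale increments, with unit jumps at mean rate $P$. The last integral therefore has variance $\mathcal J=\int_{x_*}^\infty dx/(x^2P)$.

The Poisson identity $\mathbb E[f(N_1(x))(N_1(x)-x)]=x\frac d{dx}\mathbb Ef(N_1(x))$ gives
$$\mathbb E\big[Y(x_*)(N_1(x_*)-x_*)\big]=\frac{x_*h'(x_*)}{h(x_*)}=\theta.$$
It follows that $\mathbb EY(x_*)^2=(x_*+\theta)/(x_*P_*)$.

On the event $Y(x_*)\ne0$ we have $d\mathcal N=dN_1-N_1\,dx/x$ for $x>x_*$. Hence $\mathbb E[Y(x_*)\,d\mathcal N]=-\theta\,dx/x$, and the covariance of $Y(x_*)$ with the integral is $-\theta\mathcal J$. Altogether,
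$$\operatorname{Var}\zeta=(r-1)^2\frac{1-P_*}{P_*}+\frac{r(r-1)}{x_*P_*}-r^2\mathcal J.$$
Finally, (5) and integration by parts give
$$\int_{x_*}^\infty\frac{s'}{h^2}=r^2\mathcal J-\frac{r(r-1)}{x_*P_*}.$$
Adding the last two displays proves the lemma. ∎

By (18) and Proposition 5(i), $-M'$ satisfies $\mathrm E(-c_*,\sigma,\beta)$, uniformly in $F$.

## 5. Growth and collapse

Apply Proposition 5(ii) to (18), and put $y(x)=n^{1/3}(x-x_*)/\ell-\vartheta$. By (12), (16) and (17), throughout the window
$$S(x)-S(X_I)=\alpha\ell^2n^{1/3}\,\Gamma(y(x))+\tilde O(1).\tag{19}$$
Also $(M'-c_*n)/\sqrt n=-\xi+\tilde O(n^{-1/6})$, with $\xi$ independent of $B$.

Realize the couplings for all $n$ on one probability space, with the same $B$. By Borel–Cantelli, all our estimates hold a.s. for large $n$. We prove that the growth process and the collapse time converge a.s. to functions of $B$. This gives joint convergence with an independent normal variable.

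### Growth

Suppose $0\le I-i\le n^{1/3}\log n$. By (11) and Lemma 6(a), $X_i$ lies in the window. Conditionally on the exploration and the earlier gaps, the gap $m_{i-1}-m_i$ exceeds $d$ with probability at most $(1-q_i/m_0)^d$. So these gaps are $\tilde O(1)$. By (14), their conditional means are
$$\frac{m_{i-1}}{q_i+1}=P_*^{-r}+\tilde O(n^{-1/3}).$$
Martingale concentration gives
$$m_i-M'=P_*^{-r}(I-i)+\tilde O(n^{1/6}).\tag{20}$$

Let $K_i$ be the core at time $M'+\lfloor\beta n^{1/3}u\rfloor$, and put $\tau_n(u)=y(X_i)$. This is a nondecreasing function of $u$. For bounded $u$, by (7), the number of vertices of this core is
$$a_*n+\gamma n^{2/3}\tau_n(u)+\tilde O(\sqrt n).$$

Let $u_n\to u$. Equations (11), (19) and (20) give $\Gamma(\tau_n(u_n))\to u$. They also show that $\Gamma\ge u-o(1)$ on the part of the rescaled window to the right of $\tau_n(u_n)$. Since $\Gamma(y)\to\infty$ as $|y|\to\infty$, the sequence $\tau_n(u_n)$ is bounded. Every limit point $y$ satisfies $\Gamma(y)=u$ and $\Gamma\ge u$ on $[y,\infty)$.

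For $u=0$ this forces $y=\tau$. For $u>0$ it gives $\tau(u-)\le y\le\tau(u)$. If both inequalities were strict, then $y$ and $\tau(u)$ would be distinct local minima of $\Gamma$ with the same value. Almost surely there are no such minima. So every limit point is $\tau(u-)$ or $\tau(u)$. For nondecreasing functions this is the criterion for $J_1$ convergence [EK, Proposition 3.6.5].

### Collapse

Let $D_n'$ be the number of rounds, after deleting the last edge of $K_I$, until the surviving vertex set is no longer giant.

Divide the exploration after the forced step at $K_I$ into rounds. A round ends when all balls that were light at its start have been removed. Since the oldest light ball goes first, these are the rounds of parallel deletion when $F$ is empty. In general a special vertex may become light early, but parallel deletion catches up in at most one extra round per special vertex.

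Let $\lambda_t$ be the number of steps in the round containing step $t+1$. Then
$$D_n'=\sum_t\frac1{\lambda_t}+\tilde O(1),$$
where the sum runs from the forced step at $K_I$ until the heavy set is no longer giant. In this range $x_t\ge\eta$.

Put $y_t=y(x_t)$. In the window, (9), Lemma 7 and (19) give
$$L_t=\theta\alpha\ell^2n^{1/3}\Gamma(y_t)+\tilde O(1).\tag{21}$$
A round starting with $L$ light balls lasts at least $L/r$ steps. Apart from special vertices, each step creates $O(1)$ light balls. Hence
$$\lambda_t\ge\max\big(1,\ \kappa L_t-\tilde O(1)\big).$$
By (7), an interval of length $l\ge n^{-1/2}$ contains $O(n^{2/3}l)$ of the points $y_t$. Also $y(X_I)\to\tau$. Fix a small $\epsilon>0$ and split the sum into three parts.

*Near $\tau$.* Almost surely $\Gamma(\tau+y)\ge|y|^{3/5}$ for all small $|y|$. Indeed, Brownian motion seen from its maximum on an interval consists of two meanders [De]. Near its start a meander is absolutely continuous with respect to a three-dimensional Bessel process, which obeys this bound. The Cameron–Martin theorem allows us to add the parabola.

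The steps with $|y_t-\tau|\le n^{-1/2}$ contribute $O(n^{1/6})$. By (21), the other steps with $|y_t-\tau|\le\epsilon$ contribute at most
$$Cn^{-1/3}\sum|y_t-\tau|^{-3/5}\le C\epsilon^{2/5}n^{1/3}.$$

*Far from $\tau$.* For $y_t\le-1/\epsilon$ we have $L_t\ge\kappa n^{1/3}y_t^2$. Inside the window this follows from (21) and $\Gamma(y)\sim y^2/2$, and outside it from Lemma 6(b). These steps contribute $O(\epsilon n^{1/3})$.

*The interval $[-1/\epsilon,\tau-\epsilon]$.* By (7) and (8), in the window
$$t=\text{const}-h'(x_*)\ell n^{2/3}y_t+\tilde O(n^{1/3}).$$
By Lemma 7, a round starting with $L$ light balls lasts $L-\tilde O(1)=\tilde O(n^{1/3})$ steps. So $y_t$ changes by $o(1)$ within a round, and $\lambda_t=(1+o(1))L_t$ uniformly. This part of the sum is a Riemann sum.

Letting $n\to\infty$ and then $\epsilon\to0$, we obtain
$$\frac{D_n'}{n^{1/3}}\to\frac{h'(x_*)}{\theta\alpha\ell}\int_{-\infty}^\tau\frac{dy}{\Gamma(y)}=\frac{P_*}{r\alpha\ell}\int_{-\infty}^\tau\frac{dy}{\Gamma(y)}<\infty.$$

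We have proved Theorem 1 for $M'$ and $D_n'$ along every sequence of lists $F$. The convergence is therefore uniform in $F$.

## 6. Completion of the proofs of Theorems 1 and 2

Put $\bar m=\lceil2c_*n\rceil$ and $\mathcal W=\{m:|m-c_*n|\le\sqrt n\log^2n\}$. By Proposition 5(ii), $M'$ lies in the middle half of $\mathcal W$ w.o.p.

### Passing to the simple model

Call an edge *degenerate* if it repeats a vertex. Let $\mathcal S$ be the event that $e_1,\dots,e_{\bar m}$ are nondegenerate and distinct as sets. Conditioned on $\mathcal S$, they form the start of the simple process. Each new edge violates simplicity with conditional probability $O(1/n)$, so $\Pr(\mathcal S)\ge\kappa$.

For $\mathcal I\subseteq[\bar m]$, let $j_e$ be the multiplicity of the $r$-set $e$ among $(e_i)_{i\in\mathcal I}$. Put
$$w_{\mathcal I}=(-1)^{|\mathcal I|}\prod_e(1-j_e).$$
The identities $\sum_j(-1)^j\binom Nj=\mathbf 1_{N=0}$ and $\sum_j(-1)^j(1-j)\binom Nj=\mathbf 1_{N\le1}$ give
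$$\mathbf 1_{\mathcal S}=\sum_{\mathcal I}w_{\mathcal I}.$$

Let $|\mathcal I|=j\ge1$. Then $|w_{\mathcal I}|\le2^j$. If $w_{\mathcal I}\ne0$ and $j'$ of these edges are degenerate, then at least $(j-j')/2$ others repeat an earlier edge indexed by $\mathcal I$. These two kinds of events have conditional probabilities $O(1/n)$ and $O(j/n^2)$ respectively. Hence $\mathbb E|w_{\mathcal I}|\le(C\sqrt j/n)^j$, and
$$\sum_{|\mathcal I|=j}\mathbb E|w_{\mathcal I}|\le(C/\sqrt j)^j.$$
So the total weight is bounded. The sets that meet $\mathcal W$, or have more than $\log^2n$ elements, have total weight $\tilde O(n^{-1/2})$.

For any other $\mathcal I$, condition on $(e_i)_{i\in\mathcal I}$. On $\mathcal W$, the process is then the one studied in Sections 3–5, shifted in time by $|F|$, where $F$ lists the conditioned edges that precede $\mathcal W$.

Let $\mathcal X$ be a bounded function of $(G_m)_{m\in\mathcal W}$. Suppose all these conditional expectations of $\mathcal X$ are within $\epsilon_n$ of a number $x$. Then
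$$\mathbb E[(\mathcal X-x)\mathbf 1_{\mathcal S}]=\sum_{\mathcal I}\mathbb E[(\mathcal X-x)w_{\mathcal I}]=O(\epsilon_n)+\tilde O(n^{-1/2}).$$
First take $\mathcal X$ to be the indicator that $G_m$ has a giant core, for $m\in\mathcal W$. Then take it to be a bounded continuous function of the quantities in Section 5, with the growth process stopped at the end of $\mathcal W$. This transfers both results for $M'$ to the simple model. For $m\notin\mathcal W$ the expansion follows by monotonicity.

### Small cores

Put $k'=k-1/(2r)$. Suppose $k'p/r\le j\le(k+1)p$. In the independent model, the probability that some $p$ vertices of $G_{\bar m}$ span at least $j$ edges is at most
$$\binom np\binom{\bar m}j(p/n)^{rj}\le C^p(p/n)^{(r-1)j-p}.\tag{22}$$
The exponent is an integer and is at least $p/(2r)$.

Take $j=\lceil k'p/r\rceil$ and choose $\eta_0$ small. Summing (22) shows that, with probability $1-O(1/n)$, every nonempty set of fewer than $\eta_0n$ vertices spans average degree less than $k'$. The same holds conditionally on $\mathcal S$.

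On this event every nonempty core is giant, so $M=M'$. Also, once the surviving set is no longer giant, each round multiplies its size by at most $k'/k$. Hence $D_n=D_n'+O(\log n)$. This proves Theorem 1 and the expansion in Theorem 2.

In the simple model, a core on $p$ vertices has at least $j=\max(\lceil kp/r\rceil,k+1)$ edges. For this $j$ the exponent in (22) is at least $\rho j/k>1$, and hence at least 2. So $\Pr(M\ne M')=O(n^{-2})$. We also have $M\le M'\le n^r$ and $M'=c_*n+\tilde O(\sqrt n)$. Integrating the expansion over $|z|\le\log^Cn$ now gives the mean and variance in Theorem 2. ∎

## 7. The constant $\omega_2$

**Proposition 10.**
$$\omega_2=\frac{2^{-2/3}}{2\pi}\int_{-\infty}^\infty\frac{(iu)^2}{\operatorname{Ai}(iu)^2}\,du=\frac{15}{28}\,\mathbb E\tau^4.$$

*Proof.* For $T>0$ put $p=2^{1/3}T$ and
$$Y_T=4^{1/3}\max_{t\ge-T}\big(B(t)-t^2-B(-T)+T^2\big).$$
By [GLT, Theorem 2.1(ii)], a formula going back to [DS] and [G], the density of $Y_T$ at $y>0$ is $\int q(y+iu)\,\mathsf m(du)$, where
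$$q(w)=e^{pw-p^3/3}\operatorname{Ai}(w),\qquad \mathsf m(du)=\frac{du}{2\pi\operatorname{Ai}(iu)^2}.$$
The measure $\mathsf m$ has total mass 1 [J2]. Since $\int_{\mathbb R}e^{\lambda w}\operatorname{Ai}(w)\,dw=e^{\lambda^3/3}$ for $\lambda>0$, the signed density $q$ on $\mathbb R$ has mass 1, mean $p^2$ and variance $2p$.

The standard Airy asymptotics give
$$|\operatorname{Ai}(y+iu)|\le C(1+|u|)\,|\operatorname{Ai}(iu)|\,e^{-2y^{3/2}/3}\qquad(y\ge0),$$
and $1/\operatorname{Ai}(iu)$ decays faster than exponentially. So we may use Fubini's theorem and move each contour $iu+[0,\infty)$ to the real axis. The vertical segments and the negative half-axis contribute $o(1)$ as $T\to\infty$, because of the factor $e^{-p^3/3}$. Thus
$$\mathbb E(Y_T-p^2)^2=2p+\int(iu)^2\,\mathsf m(du)+o(1).$$

On the other hand,
$$Y_T-p^2=4^{1/3}\Big(\max_{t\ge-T}(B(t)-t^2)-B(-T)\Big).$$
The maximum and maximizer of $B(t)-t^2$ over $\mathbb R$ have the laws of $2^{-1/3}V$ and $2^{-2/3}\tau$. Gaussian integration by parts therefore gives
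$$\mathbb E(Y_T-p^2)^2=2p+2^{2/3}\big(\mathbb EV^2-\mathbb E|\tau|\big)+o(1).$$
Comparing the two expressions proves the first equality. The second follows from Janson's formula $\mathbb E\tau^4=2^{4/3}\frac7{15}\int(iu)^2\,\mathsf m(du)$ [J2]. ∎

The numerical value of $\omega_2$ follows from the moments of Chernoff's distribution computed in [GW].

## References

[AMRU] A. Amraoui, A. Montanari, T. Richardson, R. Urbanke, Finite-length scaling for iteratively decoded LDPC ensembles, *IEEE Trans. Inform. Theory* 55 (2009).

[B] A. D. Barbour, A note on the maximum size of a closed epidemic, *J. Roy. Statist. Soc. B* 37 (1975).

[De] I. V. Denisov, A random walk and a Wiener process near a maximum, *Theory Probab. Appl.* 28 (1984).

[DM] A. Dembo, A. Montanari, Finite size scaling for the core of large random hypergraphs, *Ann. Appl. Probab.* 18 (2008).

[DS] H. E. Daniels, T. H. R. Skyrme, The maximum of a random walk whose mean path has a maximum, *Adv. Appl. Probab.* 17 (1985).

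[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[G] P. Groeneboom, Brownian motion with a parabolic drift and Airy functions, *Probab. Theory Related Fields* 81 (1989).

[Ga] S. Gao et al., Possible origin for the similar phase transitions in k-core and interdependent networks, arXiv:2305.06443.

[GLT] P. Groeneboom, S. Lalley, N. Temme, Chernoff's distribution and differential equations of parabolic and Airy type, *J. Math. Anal. Appl.* 423 (2015); arXiv:1305.6053.

[GW] P. Groeneboom, J. A. Wellner, Computing Chernoff's distribution, *J. Comput. Graph. Statist.* 10 (2001).

[J1] S. Janson, Sorting using complete subintervals and the maximum number of runs in a randomly evolving sequence, *Ann. Comb.* 12 (2009).

[J2] S. Janson, Moments of the location of the maximum of Brownian motion with parabolic drift, *Electron. Commun. Probab.* 18 (2013).

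[JL] S. Janson, M. J. Luczak, Asymptotic normality of the k-core in random graphs, *Ann. Appl. Probab.* 18 (2008).

[Ki] J. H. Kim, Poisson cloning model for random graphs, *Proc. ICM*, 2006.

[Ku] T. G. Kurtz, Strong approximation theorems for density dependent Markov chains, *Stochastic Process. Appl.* 6 (1978).

[Mo] M. Molloy, Cores in random hypergraphs and Boolean formulas, *Random Structures Algorithms* 27 (2005).

[PSW] B. Pittel, J. Spencer, N. Wormald, Sudden emergence of a giant k-core in a random graph, *J. Combin. Theory Ser. B* 67 (1996).

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[Sa] A. I. Sakhanenko, Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed, *Trudy Inst. Mat. (Novosibirsk)* 3 (1984).

[Sz] K. Szczegot, Sharp approximation for density dependent Markov chains, arXiv:0908.2088.
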